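\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Non-uniqueness for non-linear sums of squares]{Failure of Unique
Continuation for\\ real analytic non-linear sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a sum of squares $P$ of three polynomial H\"ormander vector
fields in $\R^5$ such that the uniqueness theorems of Holmgren and Bony
fail for smooth real solutions of $Pu=F(u)$, for every real analytic $F$
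that is not affine.
\end{abstract}
\maketitle

\section{Introduction}

Let $X_0,\dots,X_q$ be real analytic vector fields satisfying
H\"ormander's bracket condition, and let $F$ be real analytic. We ask
whether two smooth solutions of
$$\sum_0^q X_j^2u=F(\,\cdot\,,u)$$
in a connected open set must coincide if they coincide near one point.
When $F$ is affine in $u$ they must, by Bony's theorem \cite{Bo}, even
though they need not be analytic. We shall see that any non-linearity
destroys this property for the operator
\begin{equation}\label{P}
P=X_0^2+X_1^2+X_2^2=\partial_x^2+(\partial_{y_1}+x\partial_{t_1})^2
+(\partial_{y_2}+x\partial_{t_2})^2,
\end{equation}
where $(x,y,t)\in\R\times\R^2\times\R^2$.

Since $[X_0,X_j]=\partial_{t_j}$, this operator is subelliptic. It is the
sub-Laplacian of a five-dimensional stratified group of step two, whose
Lie algebra we call $\mathfrak n$. The hyperplane $x=0$ is
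non-characteristic.

\section{Results}

\begin{theorem}\label{main}
Let $F(x,u)$ be a real valued, real analytic germ at a point
$(0,c_0)\in\R^2$, with $\partial_u^2F\not\equiv0$. Let $u_0(x)$ be any
real solution of $u_0''=F(x,u_0)$ with $u_0(0)=c_0$. Then for some
$\delta>0$ the equation
\begin{equation}\label{eq}
Pu=F(x,u)\quad\text{in }\Omega=\{|x|<\delta,\ |y|<1,\ t\in\R^2\}
\end{equation}
has a real solution $u\in C^\infty(\Omega)$ such that
$$u=u_0\ \text{ for }x\le0,\qquad
\Omega\cap\{x=0\}\subset\supp(u-u_0).$$
\end{theorem}

Of course $u_0$ also solves (\ref{eq}). So, in view of Holmgren's theorem,
the Cauchy problem for (\ref{eq}) on $x=0$ has local uniqueness
\emph{if and only if the equation is linear}. For example, each of the
equations $Pu=u^2$, $Pu=u^3$ and $Pu=\sin u$ has a non-trivial smooth
solution which vanishes for $x\le0$. The same phenomenon occurs for sums
of squares of non-linear vector fields: the substitution $v=e^u$ turns
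$$\sum_0^2(e^uX_j)^2u=1$$
into $Pv=1/v$. It also occurs on many other groups.

\begin{theorem}\label{groups}
Let $\mathbb G$ be a stratified group whose Lie algebra has a graded
homomorphism onto $\mathfrak n$, and let $\Delta_{\mathbb G}$ be any
sub-Laplacian on $\mathbb G$. For every non-affine real analytic $F$, the
equation $\Delta_{\mathbb G}u=F(u)$ has two distinct smooth real solutions
in a connected neighborhood of the identity which agree on a non-empty
open set.
\end{theorem}

This covers all free nilpotent groups of step at least two with at least
three generators, and the groups of unipotent upper triangular matrices of
size at least four. It applies in particular to positive solutions of the
Yamabe equation on these groups.

The motivation comes from Tartakoff and Zanghirati \cite{TZ}, who asked
whether the analyticity theorems of Treves \cite{Tr} and Tartakoff
\cite{Ta} persist for non-linear equations, and who treated a model in the
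plane (see \cite{DT} for a global result). Those theorems require a
symplectic characteristic variety. That of (\ref{P}) has codimension
three, so it is not symplectic. Two basic parts of the linear analytic
theory need no such hypothesis. One is Bony's theorem, made quantitative
in \cite{LL}. The other is microlocal analyticity off the characteristic
variety \cite[Theorem 8.6.1]{H3}. Theorem \ref{main} shows that both are
lost in the non-linear setting. Indeed, exterior conormals to the support
of a distribution lie in its analytic wave front set
\cite[Theorem 8.5.6]{H3}, so $WF_A(u)$ contains the non-characteristic
covectors $\pm dx$ over all of $\Omega\cap\{x=0\}$.

The closest earlier results are those of Bahouri and M\'etivier. Bahouri
\cite{Ba} showed that many sums of squares lose unique continuation when a
suitable $C^\infty$ potential is added. There the potential is constructed
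along with the solution, whereas here the equation is analytic and is
given in advance. M\'etivier \cite{M} showed that Holmgren's theorem does
not extend to general analytic non-linear Cauchy problems; we know of no
such example in the literature for a subelliptic sum of squares. For a
positive result, concerning analytic semilinear wave equations under a
geometric control condition, see \cite{LLo}. Our proof uses that $u_0$
depends on $x$ alone and that $t$ is two-dimensional. It does not treat
arbitrary analytic solutions $u_0$, nor all non-symplectic sums of
squares.

\section{Proof}

Theorem \ref{groups} follows from Theorem \ref{main}. The homomorphism
carries $\Delta_{\mathbb G}$ to the sum of squares of an orthonormal basis
for some inner product on the span of $X_0,X_1,X_2$. We may choose this
basis with two of its members in the span of $X_1,X_2$, and it then has
the same commutation relations as $X_0,X_1,X_2$. So after an automorphism
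of $\mathfrak n$ the image of $\Delta_{\mathbb G}$ is $P$, and it suffices
to pull $u$ and $u_0$ back to $\mathbb G$.

To prove Theorem \ref{main}, put $u=u_0+v$. As $u_0$ is analytic and $F$
is not affine in $u$, equation (\ref{eq}) takes the form
\begin{equation}\label{eqv}
Lv=a(x)v^m+v^{m+1}r(x,v),\qquad L=P-V(x),
\end{equation}
where $m\ge2$, the functions $V,a,r$ are real analytic, and
$a\not\equiv0$. Fix $\delta_0>0$ so small that $V,a,r$ are holomorphic and
bounded for $|x|,|v|<10\delta_0$, that $\delta_0(1+\sup|V|)<1$, and that
on $(0,\delta_0]$ the function $a$ has constant sign and satisfies
$|a(x)|\ge cx^\nu$ for some $c>0$ and $\nu\ge0$.

For $\xi=(\eta,\tau)\in\C^2\times\C^2$ write
$e_\xi=e^{i(\eta\cdot y+\tau\cdot t)}$, the dot product being bilinear.
Then $L(\psi(x)e_\xi)=(L_\xi\psi)e_\xi$, where
$$L_\xi=\partial_x^2-Q_\xi,\qquad
Q_\xi(x)=(\eta+x\tau)\cdot(\eta+x\tau)+V(x).$$
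Let $\delta\le\delta_0$. Functions on $(0,\delta)$ are always extended by
zero to $x\le0$. For $g\in L^1(0,\delta)$, let $K_\xi g$ be the solution
of $L_\xi\psi=g$ which vanishes for $x\le0$. It vanishes to the left of
$\supp g$, and Gronwall's inequality gives
\begin{equation}\label{crude}
|K_\xi g|\le e^{C(1+|\xi|)}\|g\|_{L^1}.
\end{equation}
For real $\xi$, one linear condition on $g$ removes the exponential. Let
$h_\xi$ solve $L_\xi h_\xi=0$ with $h_\xi(\delta_0)=1$ and
$h_\xi'(\delta_0)=-1$.

\begin{proposition}\label{ode}
For $\xi\in\R^4$ we have, on $[0,\delta_0]$,
\begin{equation}\label{h}
h_\xi>0,\qquad 0\le-h_\xi'/h_\xi\le C(1+|\xi|).
\end{equation}
If $\int gh_\xi\,dx=0$, then $|K_\xi g|\le\|g\|_{L^1}$.
\end{proposition}

\begin{proof}
Write $h=h_\xi$. The function $\phi=-h'/h$ satisfies
$-\phi'=Q_\xi-\phi^2$ and $\phi(\delta_0)=1$. As $x$ decreases, $\phi$
cannot rise above $1+\sup|Q_\xi|^{1/2}$, and while $|\phi|\le1$ it falls
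at a rate at most $1+\sup|V|$. By the choice of $\delta_0$ it stays
positive and finite on $[0,\delta_0]$, which gives (\ref{h}).

If $\psi=K_\xi g$ and $\int gh=0$, then
$h^2(\psi/h)'=\int_0^xgh=-\int_x^\delta gh$. Since $h$ is decreasing,
$|(\psi/h)'|\le\|g\|_{L^1}/h$, and therefore
$$|\psi(x)|\le\|g\|_{L^1}\int_0^x\frac{h(x)}{h(x')}\,dx'\le\|g\|_{L^1}.$$
\end{proof}

We also record that, for real $\xi$, every interval in $[0,1]$ of length
$\ell$ contains an interval of length $\ell/4$ on which
\begin{equation}\label{quarter}
|\eta+x\tau|\ge\ell|\xi|/12 .
\end{equation}
This is clear if $|\eta|\ge2|\tau|$. Otherwise $|\tau|\ge|\xi|/3$ and
$|\eta+x\tau|\ge|\tau||x-x_*|$ for some real $x_*$, and one of the two
outer quarters of the interval will do.

\section{The general scheme}

Let $\A$ be the Banach algebra of Fourier series
$f=\sum_{\xi\in\Z^4}f_\xi e_\xi$ with $|f|_\A=\sum|f_\xi|<\infty$.
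Functions of $(x,y,t)$ are viewed as $\A$-valued functions of
$x\in(0,\delta)$, and we write
$$\|f\|_1=\int_0^\delta|f(x)|_\A\,dx,\qquad
\|f\|_\infty=\sup_x|f(x)|_\A .$$

All equations will be asserted only in $\Omega$, where $|y|<1$, in the
sense of distributions. A bound for a function on $\Omega$ means a bound
for a periodic representative, chosen once and for all. In particular, for
$\gamma\in\C^2$ we represent $e^{\gamma\cdot y}$ by multiplying it by a
fixed real function in $C_0^\infty(\{|y|<2\})$, equal to one for
$|y|\le1$, and periodizing. This affects neither supports in $x$ nor
frequencies in $t$, and Sobolev's inequality gives
\begin{equation}\label{exp}
|e^{\gamma\cdot y}|_\A\le C(1+|\gamma|)^2e^{2|\re\gamma|}.
\end{equation}

Put
$$\rho(x)=\exp(-x^{-200}),\quad n_k=k^{1/30},\quad x_k=1/n_k,\quad
\rho_k=\rho(x_k),$$
and take $\delta=x_{k_0}$ with $k_0$ large. The positive constants $C,c$,
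and those implied by $O(\cdot)$, are independent of $k_0$ and of all
indices and frequencies. No attempt is made to optimize the exponents. Let
$\cX$ and $\cY$ be the Banach spaces of continuous, respectively
measurable, $\A$-valued functions with the norms
$$\|v\|_\cX=\sup_x\rho(x)^{-4/3}|v(x)|_\A,\qquad
\|f\|_\cY=\int_0^\delta\rho(x)^{-m-1/2}|f(x)|_\A\,dx .$$

The Cauchy problem for $L$ is ill-posed. We shall construct a rapidly
oscillating approximate solution $U$ of (\ref{eqv}), flat at $x=0$, such
that the Cauchy problem for the linearization at $U$ can nevertheless be
solved for every right hand side in $\cY$.

\begin{proposition}\label{scheme}
Let $\varepsilon=1/(12(m+1))$. If $k_0$ is large, there are real
continuous functions $U,U_1:[0,\delta]\to\A$ and linear maps
$S:\cY\to\cX$, $R:\cY\to\cY$ with the following properties.
\begin{enumerate}
\item[(i)] $|U|_\A\le\rho^{1-\varepsilon}$,
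$|U_1|_\A\le\rho^{m-\varepsilon}$ and $\|L(U+U_1)-aU^m\|_\cY\le1/4$.
\item[(ii)] For each $|y|<1$ and each disc $\mathcal D\subset\R^2$, we have
$\sup_{t\in\mathcal D}|U(x_j,y,t)|\ge\rho_j^{1+\varepsilon}$ for all
large $j$.
\item[(iii)] $\|S\|\le1$, $\|R\|\le1/4$ and, for all $f\in\cY$,
\begin{equation}\label{lin}
LSf-maU^{m-1}Sf=f+Rf .
\end{equation}
\end{enumerate}
\end{proposition}

Let us deduce Theorem \ref{main}. Taking real parts, we may work with real
functions only. We look for $v=U+w$ with $w=U_1+Sf$. Set
\begin{align*}
f_0&=L(U+U_1)-aU^m-maU^{m-1}U_1,\\
\cN(w)&=a\bigl[(U+w)^m-U^m-mU^{m-1}w\bigr]+(U+w)^{m+1}r(x,U+w).
\end{align*}
By (\ref{lin}), $v$ solves (\ref{eqv}) in $\Omega$ provided that
\begin{equation}\label{fix}
f=-Rf-f_0+\cN(U_1+Sf).
\end{equation}
If $\|w\|_\cX,\|\tilde w\|_\cX\le2$, then (i) and the algebra property
give
\begin{align*}
|\cN(w)|_\A&\le C\bigl(\rho^{(m-2)(1-\varepsilon)+8/3}
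+\rho^{(m+1)(1-\varepsilon)}\bigr)\le C\rho^{m+7/12},\\
|\cN(w)-\cN(\tilde w)|_\A&\le C\rho^{m+7/12}\|w-\tilde w\|_\cX .
\end{align*}
Likewise $|U^{m-1}U_1|_\A\le\rho^{m+7/12}$. Hence, for large $k_0$, we
have $\|f_0\|_\cY\le1/2$, and $\cN$ maps the ball of radius $2$ in $\cX$
into $\cY$ with bound and Lipschitz constant at most $1/4$. The right hand
side of (\ref{fix}) is thus a contraction of the closed unit ball of
$\cY$. Its fixed point gives a bounded continuous solution $v$ of
(\ref{eqv}) in $\Omega$, vanishing for $x\le0$, with
$|v-U|\le2\rho^{4/3}$. By (ii), $\supp v$ contains $\Omega\cap\{x=0\}$.

Finally, $u=u_0+v$ is smooth. If $u\in H^s_{loc}\cap L^\infty_{loc}$ with
$s\ge0$, then $Pu=F(x,u)\in H^s_{loc}$ by the composition theorem
\cite[Chapter II]{AG}. H\"ormander's theorem \cite{H1} then gives
$u\in H^{s+s_0}_{loc}$ with a fixed $s_0>0$, and we iterate.

The rest of the paper proves Proposition \ref{scheme}. At distance $1/n$
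from the hyperplane, only the frequencies $n^{199}<|\xi|<n^{205}$ are
difficult. For these, the condition in Proposition \ref{ode} will be met
by using the term $U^{m-1}Sf$ as a control, with $U$ and $Sf$ oscillating
at the much higher frequency $T=n^{398}$. Such oscillations cost a factor
$e^{C\sqrt T}=e^{Cn^{199}}$, which any positive power of $\rho$ absorbs.

Several classical ideas enter. Layers accumulating at the initial surface
are usual in linear counterexamples \cite{H2}. Cancelling an error with
products of fast waves goes back to Nash \cite{N}, and pairing a growing
exponential with a decaying one to Calder\'on \cite{Ca}. Linearizing at a
non-trivial state in order to gain controllability is Coron's return
method \cite{Co}. The waves themselves are adapted from those of Baouendi
and Goulaouic \cite{BG}.

\section{Remarks on the low and the high frequencies}

Fix $k\ge k_0$ and write $n=n_k$. Consider functions which vanish for
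$x\le x_k-3n^{-2}$. We call such a function \emph{moderate} (at $k$) if it
is continuous and $\|f\|_\infty\le e^{Cn^{199}}$, and \emph{negligible} if
$\|f\|_1\le e^{-cn^{201}}$. Note that
\begin{equation}\label{weight}
\rho(x)\ge\rho_ke^{-Cn^{199}}\quad\text{for }x\ge x_k-3n^{-2}.
\end{equation}
So a negligible function has $\cY$ norm at most $e^{-cn^{201}}$, with a
smaller $c$, even after multiplication by a fixed power of $1/\rho_k$.

\begin{proposition}\label{easy}
Let $f\in L^1((0,\delta);\A)$ vanish for $x\le x_k-n^{-2}$, and let
$f_\xi=0$ for $n^{199}<|\xi|<n^{205}$. There are functions $H_kf$ and
$R_kf$, depending linearly on $f$, with
$$LH_kf=f+R_kf .$$
If $\|f\|_1\le e^{Cn^{199}}$, then $H_kf$ is moderate and $R_kf$ is
negligible.
\end{proposition}

\begin{proof}
Since $\|f\|_1=\sum\|f_\xi\|_{L^1}$, it suffices to treat $f=g(x)e_\xi$,
with bounds proportional to $\|g\|_{L^1}$. If $|\xi|\le n^{199}$, take
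$H_kf=(K_\xi g)e_\xi$ and $R_kf=0$, and use (\ref{crude}).

Let $|\xi|\ge n^{205}$. By (\ref{quarter}), the interval
$[x_k-2n^{-2},x_k-n^{-2}]$ contains one of length $n^{-2}/4$ on which
$Q_\xi\ge cn^{406}$. As $h_\xi$ is positive and decreasing, comparison
with a hyperbolic cosine gives
$$h_\xi(x_k-2n^{-2})\ge e^{cn^{201}}h_\xi(x_k-n^{-2}).$$
Let $\tilde g$ be the multiple of the characteristic function of
$(x_k-3n^{-2},x_k-2n^{-2})$ for which $\int(g+\tilde g)h_\xi=0$. Then
$\|\tilde g\|_{L^1}\le e^{-cn^{201}}\|g\|_{L^1}$. Take
$R_kf=\tilde ge_\xi$ and $H_kf=K_\xi(g+\tilde g)e_\xi$, and use
Proposition \ref{ode}.
\end{proof}

\section{The waves and their localizing functions}\label{waves}

Fix $j>k_0$ and write $n=n_j$. Choose
$\chi\in C_0^\infty((-\frac1{100},\frac1{100}))$ with $0\le\chi\le1$ and
$\chi=1$ near $0$, and put
$$\chi_j(x)=\chi(n^{31}(x-x_j)).$$
Since $x_j-x_{j+1}\sim n^{-31}/30$, the supports of the $\chi_j$ are
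disjoint and lie in $(0,\delta)$.

\begin{proposition}\label{amp}
For complex $\mu,b$ with $|\mu|>n^{202}$ and $|b|<2\delta_0$, there are a
number $E=O(1)$ and a polynomial $\varphi(z)$ such that
$\varphi=1+O(1/n)$ for $|z|\le6\delta_0$ and
\begin{equation}\label{ampeq}
\bigl|\varphi''-2\mu z\varphi'+(E-V(b+z))\varphi\bigr|\le e^{-cn^{201}}
\quad\text{for }|z|\le3\delta_0 .
\end{equation}
Both depend holomorphically on $(\mu,b)$ and are real when $\mu,b$ are
real.
\end{proposition}

\begin{proof}
Give power series $\sum g_iz^i$ the algebra norm
$\sum|g_i|(6\delta_0)^i$, in which $V(b+z)$ is uniformly bounded. Let
$J=\lceil n^{201}\rceil$, $\varphi=1+\sum_1^J\varphi_iz^i$ and
$E=V(b)-2\varphi_2$. The expression in (\ref{ampeq}) then has no constant
term. Its terms of degrees $1,\dots,J$ vanish if
$$\varphi_i=\frac{(i+2)(i+1)\varphi_{i+2}
+\bigl((E-V(b+z))\varphi\bigr)_i}{2i\mu},\qquad1\le i\le J,$$
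where $\varphi_{J+1}=\varphi_{J+2}=0$. For $\varphi-1$ in the unit ball,
the right hand side has norm and Lipschitz constant $O(J/|\mu|)=O(1/n)$.
Iteration gives a solution with the stated dependence on $(\mu,b)$. What
remains in (\ref{ampeq}) is the part of $-V\varphi$ of degree greater than
$J$, which is $O(2^{-J})$ for $|z|\le3\delta_0$.
\end{proof}

Let $\sigma\in\C^2$ satisfy $|\sigma|>n^{203}$ and
$|\im\sigma|<|\re\sigma|/10$. Put $\sigma^\perp=(-\sigma_2,\sigma_1)$ and
$\mu=(\sigma\cdot\sigma)^{1/2}$, all roots being principal. With $E$ and
$\varphi$ as above, define
\begin{align}
s(\sigma,b)&=(\mu+E)^{1/2}\sigma^\perp/\mu
=\mu^{-1/2}\sigma^\perp+O(|\sigma|^{-1/2}),\label{s}\\
W(\sigma,b)&=\varphi(x-b)\exp\Bigl(-\frac\mu2(x-b)^2
+i\sigma\cdot(t-by)+s(\sigma,b)\cdot y\Bigr).\label{W}
\end{align}
Note that $s$ is odd in $\sigma$. Since $s\cdot\sigma=0$ and
$s\cdot s=\mu+E$,
$$(X_1^2+X_2^2)W=\bigl(\mu+E-\mu^2(x-b)^2\bigr)W .$$
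Hence $LW$ is the exponential in (\ref{W}) times the expression in
(\ref{ampeq}), taken at $z=x-b$.

Suppose now that
\begin{equation}\label{range}
\begin{gathered}
\sigma\in\Z^2,\qquad cn^{264}\le|\sigma|\le Cn^{398},\\
|b-x_j|\le Cn^{-193},\qquad|\sigma||\im b|\le Cn^{199}.
\end{gathered}
\end{equation}
Then \emph{$\chi_jW(\sigma,b)$ is moderate and $L(\chi_jW(\sigma,b))$ is
negligible.} Indeed, by (\ref{exp}) the factor depending on $(y,t)$ has
norm at most $e^{Cn^{199}}$. The Gaussian is at most $e^{Cn^{12}}$
everywhere, and at most $e^{-cn^{202}}$ on $\supp\chi_j'$, where
$|x-x_j|\ge cn^{-31}$.

We next choose the frequencies. Let
$$T=n^{398},\qquad N=\lceil n^{191}\rceil,\qquad
\omega=\omega_j=(\cos n^{14},\sin n^{14}).$$
Take $p,q\in\Z^2$ with
$$|p-T\omega|\le1,\qquad
\Bigl|q-\frac TN\bigl(n^{-1}\omega+n^{-15}\omega^\perp\bigr)\Bigr|\le1,$$
and put
$$\sigma_*=\lceil n^{58}\rceil q^\perp,\qquad
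\sigma(\theta)=p+\theta Nq,\qquad\theta_l=l/N\quad(-N\le l\le N).$$
Thus $|q|\sim n^{206}$, $|\sigma_*|\sim n^{264}$, and the points
$\sigma(\theta_l)=p+lq$ lie on a nearly radial segment. If the integers
$i_1,i_2,i_3$ are not all zero, with $|i_1|,|i_3|\le2m$ and
$|i_2|\le2mN$, then
\begin{equation}\label{sep}
|i_1p+i_2q+i_3\sigma_*|\ge|q|\ge n^{206}/2 .
\end{equation}
For $i_1\ne0$ this holds because the last two terms are $O(T/n)$, and for
$i_1=0$ because $\sigma_*\perp q$. Define
\begin{equation}\label{U}
\begin{gathered}
A_j=2\chi_j\re\Bigl(W(-\sigma_*,x_j)
+\sum_{l=-N}^NW(-\sigma(\theta_l),x_j)\Bigr),\\
U=\sum_{j>k_0}\rho_jA_j .
\end{gathered}
\end{equation}
Then $A_j$ is moderate and $LA_j$ is negligible.

\emph{Proof of Proposition \ref{scheme}(i).} Expand $aA_j^m$ into $O(N^m)$
moderate terms. By (\ref{sep}), the $t$-frequency of each term is either
zero or of length at least $n^{205}$. In the second case Proposition
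\ref{easy} applies. In the first case the phases $\sigma\cdot(t-x_jy)$
cancel, and the term is $g(x)e^{\gamma\cdot y}$ with
$|\gamma|\le Cn^{199}$. It equals
$L\bigl((K_{(-i\gamma,0)}g)e^{\gamma\cdot y}\bigr)$, and the function in
parentheses is moderate by (\ref{crude}). Adding and taking real parts, we
get a real moderate $\tilde A_j$ such that $L\tilde A_j-aA_j^m$ is
negligible. Put $U_1=\sum\rho_j^m\tilde A_j$. By (\ref{weight}),
$$\rho_j|A_j|_\A\le\rho_j^{\varepsilon/2}\rho^{1-\varepsilon},\qquad
\rho_j^m|\tilde A_j|_\A\le\rho_j^{\varepsilon/2}\rho^{m-\varepsilon}.$$
Since $U^m=\sum\rho_j^mA_j^m$, we also have
$\|L(U+U_1)-aU^m\|_\cY\le\sum_{j>k_0}e^{-cn_j^{201}}$. This gives (i) for
large $k_0$.

\emph{Proof of Proposition \ref{scheme}(ii).} The function
$A_j(x_j,y,\cdot)$ is a trigonometric polynomial with $4N+4$ frequencies,
at mutual distances at least $|q|$. Let $\alpha e^{i\sigma\cdot t}$ be a
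term of largest modulus. By (\ref{W}), $|\alpha|\ge e^{-Cn^{199}}$.
Integrate the polynomial against $g(t)e^{-i\sigma\cdot t}$, where
$g\in C_0^\infty(\mathcal D)$ has integral one. The result has modulus at
least $|\alpha|(1-C_gN/|q|)$, and $N/|q|\to0$. This gives (ii).

\section{Expanding the product in (\ref{lin})}

It remains to deal with the middle frequencies. Each of them is produced
exactly by a product of waves in which one factor is
$W(-\sigma(\theta),x_j)$ for a suitable complex $\theta$. That wave need
not be present in $U$, but we can recover the product by interpolating
between the values $\theta_l$.

\begin{proposition}\label{middle}
Let $k\ge k_0$, $n=n_k$ and $\xi\in\Z^4$, with $n^{199}<|\xi|<n^{205}$.
There are an index $j>k$ with $x_k-x_j\le5n^{-15}$, and functions
$B,Z,Z_1$ and $G=G(x)$, all vanishing for $x\notin\supp\chi_j$, such that
\begin{equation}\label{product}
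mA_j^{m-1}B=Ge_\xi+Z+Z_1 .
\end{equation}
Here $B$ and $Z$ are moderate, $LB$ is negligible, all frequencies of $Z$
have length at least $n^{205}$, and $\|Z_1\|_\infty\le e^{-n^{191}/2}$.
Moreover
\begin{equation}\label{moment}
|G|\le e^{Cn^{12}},\qquad
\Bigl|\int aGh_\xi\,dx\Bigr|\ge e^{-Cn^{12}}h_\xi(x_j).
\end{equation}
\end{proposition}

\begin{proof}
\emph{First, the choice of $j$.} Write $\xi=(\eta,\tau)$. By
(\ref{quarter}), the interval $[x_k-5n^{-15},x_k-n^{-15}]$ contains an
interval $I$ of length $n^{-15}$ on which
$|\eta+x\tau|\ge n^{-15}|\xi|/3$. A continuous polar angle $\alpha(x)$ of
$\eta+x\tau$ has derivative $O(n^{15})$ on $I$, and varies by less than
$\pi$. The function $x^{-14}$ also has derivative $O(n^{15})$ on $I$, and
varies by at least $14>3\pi$. So $x^{-14}-\alpha(x)\in2\pi\Z$ at some
point of $I$, and there is an $x_j\in I$ within $O(n^{-31})$ of this
point. The angle between $\omega=\omega_j$ and $\zeta=\eta+x_j\tau$ is
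then $O(n^{-16})$. Using subscripts $1,2$ from now on for components along
$\omega,\omega^\perp$, we have
\begin{equation}\label{zeta}
cn^{184}\le\zeta_1\le Cn^{205},\qquad|\zeta_2|\le Cn^{-16}\zeta_1 .
\end{equation}
Since $1\le n_j/n_k\le2$, it suffices to prove the remaining assertions
with $n=n_j$. We do so, in the notation of Section \ref{waves}.

\emph{Secondly, an exact resonance.} For complex $\theta,\lambda$ near the
polydisc $|\theta|\le10$, $|\lambda-1|\le1/2$, put
$$\tilde\sigma(\theta)=\sigma(\theta)+(m-2)\sigma_*+\tau,\qquad
b(\theta,\lambda)=x_j-\lambda\zeta_1/\tilde\sigma_1(\theta).$$
We have $\tilde\sigma_1=T(1+O(1/n))$ and
$\tilde\sigma_2=Tn^{-15}\theta+O(n^{264})$. Therefore
\begin{equation}\label{slope}
b-x_j=O(n^{-193}),\qquad
\kappa(\theta):=\tilde\sigma_2/\tilde\sigma_1
=n^{-15}\bigl(\theta+O(1/n)\bigr).
\end{equation}
Consider the product
$$\Phi=\chi_j^m\,W(-\sigma_*,x_j)^{m-2}\,W(-\sigma(\theta),x_j)\,
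W(\tilde\sigma(\theta),b(\theta,\lambda)).$$
Adding the exponents in (\ref{W}), we find that
$\Phi=G(x;\theta,\lambda)\,e_\xi\,e^{iD\cdot y}$, where $G$ collects the
factors which depend on $x$, and
\begin{align*}
D&=\lambda\zeta_1\bigl(\omega+\kappa(\theta)\omega^\perp\bigr)-\zeta-id,\\
d&=s(\tilde\sigma(\theta),b)-s(\sigma(\theta),x_j)-(m-2)s(\sigma_*,x_j).
\end{align*}
The main term in (\ref{s}) is homogeneous of degree $1/2$, so
$$|d|\le C(n^{264}T^{-1/2}+n^{132})\le Cn^{132},\qquad
d/\zeta_1=O(n^{-52}).$$
The equation $D=0$ is equivalent to the system
\begin{equation}\label{res}
\lambda-1=\frac{id_1}{\zeta_1},\qquad
\theta=\bigl(\theta-n^{15}\kappa(\theta)\bigr)
+n^{15}\frac{\zeta_2+id_2}{\lambda\zeta_1}.
\end{equation}
By (\ref{zeta}) and (\ref{slope}), the right hand sides are holomorphic
and $O(1/n)$ on the polydisc. By Cauchy's inequalities they define a
contraction of $\{|\theta|\le1,\ |\lambda-1|\le1/4\}$, with constant
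$O(1/n)$. Let $(\theta^*,\lambda^*)$ be its fixed point. Deleting $d$ from
(\ref{res}) changes the map by $O(n^{-37})$ and leaves a contraction which
preserves real points, and so has a real fixed point. Hence
\begin{equation}\label{real}
\im\theta^*=O(n^{-37}),\qquad
|\lambda^*-1|\le Cn^{132}/\zeta_1\le Cn^{-52}.
\end{equation}
We now fix $\lambda=\lambda^*$, regard $\Phi$ as a function of $\theta$,
and set $G(x)=G(x;\theta^*,\lambda^*)$. Thus $\Phi(\theta^*)=Ge_\xi$.

\emph{Thirdly, the bounds (\ref{moment}).} With $z=x-x_j$ and
$\beta=x_j-b$, we have
\begin{gather*}
G(x;\theta,\lambda)=\chi_j^m\,(1+O(1/n))\,e^{-\Gamma/2},\\
\Gamma=(m-2)|\sigma_*|z^2+\mu z^2+\tilde\mu(z+\beta)^2,
\end{gather*}
where $\mu$ and $\tilde\mu$ belong to $\sigma(\theta)$ and
$\tilde\sigma(\theta)$, and both equal $T(1+O(1/n))$. Since
$T|\beta|^2=O(n^{12})$, on the whole polydisc we get
\begin{equation}\label{G}
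|G(x;\theta,\lambda)|\le\exp(Cn^{12}-Tz^2/4).
\end{equation}
The functions $\mu/T$, $\tilde\mu/T$ and $n^{193}\beta$ are holomorphic,
bounded, and real at real points. By (\ref{real}), their imaginary parts
at $(\theta^*,\lambda^*)$ are $O(n^{-37})$. So for $|z|\le n^{-192}$ we
have
$$\im\Gamma=O(n^{-37}Tn^{-384})=O(n^{-23}),\qquad\re G\ge|G|/2 .$$
On the smaller interval $|z|\le n^{-193}$ we have $|G|\ge e^{-Cn^{12}}$
and, by (\ref{h}), $h_\xi\ge e^{-Cn^{12}}h_\xi(x_j)$. As
$|a|\ge cn^{-\nu}$ there,
$$\re\int_{|z|\le n^{-192}}|a|Gh_\xi\,dx\ge e^{-Cn^{12}}h_\xi(x_j).$$
For $|z|\ge n^{-192}$ we have $Tz^2\ge n^{14}$ and $|\xi||z|\le Tz^2/n$.
There (\ref{G}) and (\ref{h}) give
$|G|h_\xi\le e^{-cn^{14}}h_\xi(x_j)$. Since $a$ has constant sign,
(\ref{moment}) follows.

\emph{Fourthly, the interpolation.} For $|\theta|\le10$, the estimates
(\ref{zeta}), (\ref{slope}) and (\ref{real}) give $|D|\le Cn^{190}$. By
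(\ref{exp}) and (\ref{G}), $\Phi$ is holomorphic with values in
$C([0,\delta];\A)$ and $\|\Phi(\theta)\|_\infty\le e^{Cn^{190}}$. The
Lagrange coefficients
$c_l=\prod_{l'\ne l}(\theta^*-\theta_{l'})/(\theta_l-\theta_{l'})$ satisfy
$$|c_l|\le\frac{(2N)^{2N}}{(N+l)!\,(N-l)!}\le(2e)^{2N}.$$
Put $Z_1=\sum_lc_l\Phi(\theta_l)-\Phi(\theta^*)$. By the residue theorem,
$$Z_1=-\frac1{2\pi i}\int_{|\theta|=10}
\frac{\Phi(\theta)}{\theta-\theta^*}
\prod_{l=-N}^N\frac{\theta^*-\theta_l}{\theta-\theta_l}\,d\theta .$$
Hence $\|Z_1\|_\infty\le(2/9)^{2N}e^{Cn^{190}}\le e^{-n^{191}/2}$.

\emph{Finally, the product.} Define
$$B=\frac{\chi_j}{m(m-1)}\sum_{l=-N}^Nc_l\,
W\bigl(\tilde\sigma(\theta_l),b(\theta_l,\lambda^*)\bigr).$$
By (\ref{slope}) and (\ref{real}), each of these waves satisfies
(\ref{range}). So $B$ is moderate and $LB$ is negligible.

The $l$-th wave in $B$ has $t$-frequency $\tau+p+lq+(m-2)\sigma_*$. In
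$mA_j^{m-1}B$ it is multiplied by $m-1$ waves from (\ref{U}), with
$t$-frequencies among $\pm\sigma_*$ and $\pm(p+l'q)$. The resulting
$t$-frequency is $\tau+i_1p+i_2q+i_3\sigma_*$, with integers in the range
allowed in (\ref{sep}). All three integers vanish exactly when $m-2$ of
the factors are $W(-\sigma_*,x_j)$ and the remaining one is
$W(-\sigma(\theta_l),x_j)$. This happens in $m-1$ ways, so these terms add
up to
$$\sum_lc_l\Phi(\theta_l)=Ge_\xi+Z_1 .$$
Let $Z$ be the sum of the other $O(N^m)$ terms. It is moderate, and by
(\ref{sep}) its $t$-frequencies have length at least
$n^{206}/2-|\tau|\ge n^{205}$.
\end{proof}

We can now prove Proposition \ref{scheme}(iii). Every $f\in\cY$ is the sum
over $k\ge k_0$ and $\xi\in\Z^4$ of the pieces $ge_\xi$, where $g$ is the
restriction of $f_\xi$ to $(x_{k+1},x_k]$, and $\|f\|_\cY$ is the sum of
the norms of these pieces. It therefore suffices to define $S$ and $R$ on
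each piece, linearly in $g$, with the required bounds. The resulting
series converge uniformly and in $L^1$ respectively, so (\ref{lin}) passes
to the sum in all of $\Omega$. Write $n=n_k$. For the estimates we
normalize $\|g\|_{L^1}=1$, so that
\begin{equation}\label{piece}
\|ge_\xi\|_\cY\ge\rho_k^{-m-1/2}.
\end{equation}

If $|\xi|\le n^{199}$ or $|\xi|\ge n^{205}$, put $\Psi=H_k(ge_\xi)$ and
$$S(ge_\xi)=\Psi,\qquad R(ge_\xi)=R_k(ge_\xi)-maU^{m-1}\Psi .$$
Otherwise apply Proposition \ref{middle}, and let
$$\gamma=-\int gh_\xi\,dx\Big/\int aGh_\xi\,dx .$$
Since $h_\xi$ is decreasing and $x_j\le x_{k+1}$, (\ref{moment}) gives
$|\gamma|\le e^{Cn^{12}}$. By Propositions \ref{ode} and \ref{easy}, the
function
$$\Psi=K_\xi(g+\gamma aG)\,e_\xi+\gamma H_k(aZ)$$
is moderate. Put
\begin{align*}
S(ge_\xi)&=\gamma\rho_j^{1-m}B+\Psi,\\
R(ge_\xi)&=\gamma\rho_j^{1-m}LB+\gamma R_k(aZ)-\gamma aZ_1
-maU^{m-1}\Psi .
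\end{align*}
As $U=\rho_jA_j$ on the support of $B$, identity (\ref{lin}) follows from
(\ref{product}).

In both cases, (\ref{weight}) and (\ref{piece}) give
$$\|S(ge_\xi)\|_\cX\le e^{Cn^{199}}\rho_k^{1-m-4/3}
\le e^{Cn^{199}}\rho_k^{1/6}\|ge_\xi\|_\cY .$$
In $R(ge_\xi)$, the terms containing $R_k$ or $LB$ are negligible. Since
$|U|_\A^{m-1}\le\rho^{1/2}$ and $\Psi$ is moderate,
$$\|maU^{m-1}\Psi\|_\cY\le e^{Cn^{199}}\rho_k^{-m}
\le e^{Cn^{199}}\rho_k^{1/2}\|ge_\xi\|_\cY .$$
On $\supp\chi_j$ we have $x\ge x_k-6n^{-15}$, hence
$\rho\ge\rho_ke^{-Cn^{186}}$, and so
$$\|\gamma aZ_1\|_\cY\le e^{Cn^{186}-n^{191}/2}\|ge_\xi\|_\cY .$$
Because $\rho_k=e^{-n^{200}}$, all these factors tend to zero as
$k\to\infty$, uniformly in $\xi$. Thus $\|S\|\le1$ and $\|R\|\le1/4$ when
$k_0$ is large. This proves Proposition \ref{scheme}, and with it Theorem
\ref{main}. \qed

\end{document}
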